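\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{thrmx}{Theorem}
\renewcommand{\thethrmx}{\Alph{thrmx}}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{rmk}[thrm]{Remark}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Val}{Val}
\newcommand{\B}{\mathbf{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}

\title{Convolution of valuations on convex bodies and Hadamard's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dang and Xiao extended the convolution of smooth valuations to two Banach spaces built from mixed volumes. We give a short proof of their theorem. Up to dimensional constants, a mixed volume is the largest determinant that can be formed from chords of its arguments. The estimate which makes the convolution continuous then becomes Hadamard's inequality. The same comparison computes the dynamical degrees of a linear map.
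\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Fix a Euclidean space $E$ of dimension $n\geq 1$ with unit ball $\B$. We write $\K(E)$ for the space of convex bodies (non-empty compact convex sets) with the Hausdorff metric. The continuous translation invariant valuations on $\K(E)$ form a Banach space $\Val(E)$ for the norm $\|\phi\|=\sup_{K\subset\B}|\phi(K)|$, and those homogeneous of degree $i$ form a closed subspace $\Val_i(E)$. Each tuple $A=(A_1,\dots,A_{n-i})$ of convex bodies gives such a valuation, whose norm we call the \emph{weight} of $A$:
\[
\phi_A(K)=V(K[i],A),\qquad w(A)=\|\phi_A\|=V(\B[i],A).
\]
Here $V$ is the mixed volume and $K[i]$ stands for $i$ copies of $K$.

Bernig and Fu \cite{BF} constructed a convolution $*$ on the space $\Val^\infty(E)$ of smooth valuations. On mixed volumes of smooth bodies it concatenates the tuples, up to a constant. Dang and Xiao \cite{DX} carried this operation over to non-smooth valuations, in the following setting.

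Call a positive Radon measure $\mu$ on $\K(E)^{n-i}$ \emph{admissible} if $\int w\,d\mu<\infty$. The valuations $\phi_\mu=\int\phi_A\,d\mu(A)$, with $\mu$ admissible, form a convex cone $\PP_i\subset\Val_i(E)$. Put $\V_i'=\PP_i-\PP_i$. Any $\phi\in\V_i'$ can be evaluated on an $i$-tuple $L$ by polarization: $i!\,\phi(L)$ is the coefficient of $t_1\cdots t_i$ in $\phi(t_1L_1+\dots+t_iL_i)$. Thus $\phi_\mu(L)=\int V(L,A)\,d\mu(A)$. Define
\begin{align*}
\|\phi\|_\CC&=\inf\{\phi_+(\B)+\phi_-(\B)\ :\ \phi=\phi_+-\phi_-,\ \phi_\pm\in\PP_i\},\\
\|\phi\|_\PP&=\inf\{t\geq0\ :\ |\phi(L)|\leq t\,w(L)\text{ for all }L\in\K(E)^i\}.
\end{align*}
Let $\V_i^\CC$ and $\V_i^\PP$ be the completions of $\V_i'$ for these norms, and let $\V^\CC$ and $\V^\PP$ be their direct sums over $0\leq i\leq n$. The main theorem of \cite{DX} reads as follows.

\begin{thrmx}[{\cite[Theorem A]{DX}}]\label{thm A}
Let $0\leq i,j\leq n$ with $i+j\geq n$. The convolution sends $(\V_i'\cap\Val^\infty(E))\times(\V_j'\cap\Val^\infty(E))$ into $\V'_{i+j-n}$, and it extends to continuous bilinear maps
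\begin{enumerate}
\item $\V_i^\CC\times\V_j^\CC\to\V^\CC_{i+j-n}$, making $\V^\CC$ a graded Banach algebra with unit $\vol$;
\item $\V_i^\CC\times\V_j^\PP\to\V^\PP_{i+j-n}$, making $\V^\PP$ a graded $\V^\CC$-module.
\end{enumerate}
\end{thrmx}

As Dang and Xiao saw, the heart of the matter is the inequality
\begin{equation}\label{eq key}
w(A,A')\leq M\,w(A)\,w(A')
\end{equation}
for tuples of total length at most $n$. They deduce it from the reverse Khovanskii--Teissier inequality of Lehmann and Xiao \cite{LX}, whose proof uses optimal transport and mixed discriminants. Later approaches use Okounkov bodies, for the algebraic version \cite{JL}, or the Alexandrov--Fenchel inequality \cite{HX}. The shortest earlier proof that we know is due to Artstein-Avidan, Chor and Ostrover \cite[Theorem 4.1]{ACO}, who adapt the solution of Godbersen's conjecture by Kotrbat\'y and Mouamine \cite{KM}. It compares two mixed volumes in $E\times E$ and evaluates them by a shear and the projection formula.

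Theorem \ref{thm A} holds whatever the value of $M$, and this allows a more elementary argument. We show that $w(A)$ is comparable to the largest volume of a parallelepiped whose edges are chords of the bodies $A_k$, one from each. Then \eqref{eq key} is Hadamard's inequality. The argument stays in $E$, and the only mixed volume it evaluates is that of $n$ segments. It gives $M=n^nn!$, so it does not recover the sharp inequalities of \cite{LX,ACO}.

The ingredients are old. Mixed volumes were estimated by replacing the bodies with ellipsoids by Barvinok \cite{Ba}, and by Soprunov and Zvavitch \cite[Section 5]{SZ}. The latter prove a B\'ezout inequality for zonoids and transfer it to all bodies at the cost of a constant, which is the closest precedent for our method. Their upper bound is a product over single bodies, and it does not give \eqref{eq key}. For zonoids, a calculus of exterior products is developed in \cite{BBLM}. Our choice of chords is the one in Auerbach's lemma. The product of measures in Section \ref{sec norms} is that of \cite{DX}.

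Because our comparison is two-sided, it also gives a quick proof of the formula for dynamical degrees in \cite{DX}. For monomial maps this formula is due to Favre and Wulcan \cite{FW} and to Lin \cite{Lin}. A valuation $\phi\in\PP_i$ is \emph{strictly $\PP$-positive} if, for some $\varepsilon>0$, one has $\phi(L)\geq\varepsilon w(L)$ for all $i$-tuples $L$.

\begin{thrmx}[{\cite[Theorem C]{DX}}]\label{thm B}
Let $g\in\GL(E)$ have eigenvalues $\rho_1,\dots,\rho_n$, listed by decreasing modulus. If $\phi\in\PP_{n-i}$ and $\psi\in\PP_i$ are strictly $\PP$-positive, then
\[
\lim_{k\to\infty}\big((g^k\cdot\phi)*\psi\big)^{1/k}=|\det g|^{-1}|\rho_1\cdots\rho_i|.
\]
This number is also the spectral radius of $g$ on $\V_{n-i}^\CC$ and on $\V_{n-i}^\PP$.
\end{thrmx}

The two remaining applications in \cite{DX}, to Minkowski's existence theorem and to invariant valuations, are not treated here.

\subsection*{Organization}
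Section \ref{sec prelim} lists the standard facts we use. Theorem \ref{thm A} is proved in Section \ref{sec ext}, and Theorem \ref{thm B} in Section \ref{sec lin}.

\section{Preliminaries}\label{sec prelim}

\subsection{Mixed volumes and parallelepipeds}
The mixed volume is symmetric, non-negative and continuous. In each argument it is translation invariant, monotone and Minkowski linear, and $V(gK_1,\dots,gK_n)=|\det g|\,V(K_1,\dots,K_n)$ for $g\in\GL(E)$; see \cite[Section 5.1]{Sch}. In particular $A\mapsto\phi_A$ is continuous, and $\phi_\mu$ is a Bochner integral in $\Val_i(E)$.

Write $|a_1\wedge\dots\wedge a_p|$ for the $p$-dimensional volume of the parallelepiped spanned by $a_1,\dots,a_p\in E$, and put $S_a=[-a,a]$. Computing the volume of $\sum t_kS_{a_k}$ gives
\begin{equation}\label{eq seg}
n!\,V(S_{a_1},\dots,S_{a_n})=2^n|a_1\wedge\dots\wedge a_n|.
\end{equation}
The volume of a parallelepiped is the product of the distances from each edge vector to the span of the preceding ones. Enlarging a span can only shorten such a distance, whence Hadamard's inequality in Fischer's form:
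\begin{equation}\label{eq had}
|a_1\wedge\dots\wedge a_p\wedge b_1\wedge\dots\wedge b_q|\leq|a_1\wedge\dots\wedge a_p|\,|b_1\wedge\dots\wedge b_q|.
\end{equation}

\subsection{Smooth valuations and their convolution}\label{sec smooth}
The formula $(g\cdot\phi)(K)=\phi(g^{-1}K)$ defines a continuous representation of $\GL(E)$ on $\Val(E)$. It preserves $\PP_i$, since $g\cdot\phi_A=|\det g|^{-1}\phi_{gA}$. By definition, $\Val^\infty(E)$ is the Fr\'echet space of its smooth vectors.

We call a body \emph{smooth} if its boundary is $C^\infty$ with positive curvature. Smooth bodies are dense in $\K(E)$, and $\phi_A$ is smooth when the entries of $A$ are. By \cite[Theorem 1.2 and Corollary 1.3]{BF}, the convolution is a continuous bilinear operation on $\Val^\infty(E)$, and
\begin{equation}\label{eq BF}
\phi_A*\phi_{A'}=c_{ij}\,\phi_{(A,A')},\qquad c_{ij}=\frac{i!\,j!}{n!\,(i+j-n)!},
\end{equation}
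for tuples $A\in\K(E)^{n-i}$ and $A'\in\K(E)^{n-j}$ of smooth bodies with $i+j\geq n$. Products of negative degree are zero. Note that $c_{ij}=\binom{j}{n-i}/\binom{n}{n-i}\leq1$.

\begin{rmk}
The factor $(i+j-n)!$ is missing in \cite{DX}. It has no effect on continuity, but it is needed for $\vol$ to be the unit.
\end{rmk}

\section{Extending the convolution}\label{sec ext}

\subsection{Determinant estimates}

\begin{defn}
For a convex body $K$ put $K^s=\frac12(K-K)$. For a tuple $A=(A_1,\dots,A_p)$ with $0\leq p\leq n$, set
\[
\delta(A)=\max\{|a_1\wedge\dots\wedge a_p|\ :\ a_k\in A_k^s\},
\]
with $\delta=1$ for the empty tuple.
\end{defn}

\begin{lem}\label{lem det}
Every such tuple satisfies $2^n\delta(A)\leq n!\,w(A)\leq(4n)^n\delta(A)$.
\end{lem}

\begin{proof}
If $p<n$, appending $\B$ to $A$ changes neither $w$ nor $\delta$, because the best vector to append to $a_1,\dots,a_p$ is a unit vector orthogonal to them. So assume $p=n$, in which case $w(A)=V(A)$.

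If $a\in K^s$, then $K$ contains a translate of $S_a$. The first inequality thus follows from \eqref{eq seg} and monotonicity.

For the second, let $K$ have dimension $d$, and choose $v_1,\dots,v_d\in K^s$ maximizing $|v_1\wedge\dots\wedge v_d|$. Any $v\in K^s$ can be written as $\sum t_rv_r$. Substituting $v$ for $v_r$ multiplies the volume by $|t_r|$, so $|t_r|\leq1$. Hence, for $x\in K$,
\[
K-x\subset2K^s\subset2(S_{v_1}+\dots+S_{v_d}).
\]
Apply this to each $A_k$ and expand by multilinearity. This bounds $V(A)$ by a sum of at most $n^n$ terms $2^nV(S_{a_1},\dots,S_{a_n})$ with $a_k\in A_k^s$. By \eqref{eq seg}, each term is at most $4^n\delta(A)/n!$.
\end{proof}

\begin{prop}\label{prop key}
Inequality \eqref{eq key} holds with $M=n^nn!$.
\end{prop}

\begin{proof}
By \eqref{eq had} we have $\delta(A,A')\leq\delta(A)\delta(A')$. Lemma \ref{lem det} then gives
\[
n!\,w(A,A')\leq(4n)^n\delta(A)\delta(A')\leq n^n(n!)^2\,w(A)\,w(A').\qedhere
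\]
\end{proof}

\subsection{The product and the two norms}\label{sec norms}
Let $\mu$ and $\nu$ be admissible measures on $\K(E)^{n-i}$ and $\K(E)^{n-j}$, where $i+j\geq n$. By \eqref{eq key}, the Radon measure $\mu\otimes\nu$ is admissible. Set
\[
\phi_\mu\star\phi_\nu=c_{ij}\,\phi_{\mu\otimes\nu}\in\PP_{i+j-n}.
\]
For every $(i+j-n)$-tuple $L$, Tonelli's theorem gives
\begin{equation}\label{eq fub}
(\phi_\mu\star\phi_\nu)(L)=c_{ij}\int\phi_\nu(L,A)\,d\mu(A)=c_{ij}\int\phi_\mu(L,A')\,d\nu(A').
\end{equation}
So the product depends only on the valuations $\phi_\mu,\phi_\nu$, and it is additive and positively homogeneous in each. It therefore extends to a bilinear map $\V_i'\times\V_j'\to\V'_{i+j-n}$. The first equality in \eqref{eq fub} remains true with any $\psi\in\V_j'$ in place of $\phi_\nu$.

The product $\star$ is commutative. It is associative because
\[
c_{ij}\,c_{i+j-n,k}=\frac{i!\,j!\,k!}{(n!)^2(i+j+k-2n)!}
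\]
is symmetric in $i,j,k$. Its unit is $\vol$, the valuation of the empty tuple, because $c_{nj}=1$.

\begin{prop}\label{prop bound}
For $\phi\in\V_i'$ and $\psi\in\V_j'$,
\[
\|\phi\star\psi\|_\CC\leq M\|\phi\|_\CC\|\psi\|_\CC,\qquad
\|\phi\star\psi\|_\PP\leq M\|\phi\|_\CC\|\psi\|_\PP.
\]
\end{prop}

\begin{proof}
Using $c_{ij}\leq1$, \eqref{eq fub} and \eqref{eq key}, we get
\begin{gather*}
(\phi_\mu\star\phi_\nu)(\B)\leq\iint w(A,A')\,d\mu\,d\nu\leq M\,\phi_\mu(\B)\,\phi_\nu(\B),\\
|(\phi_\mu\star\psi)(L)|\leq\|\psi\|_\PP\int w(L,A)\,d\mu(A)\leq M\,\phi_\mu(\B)\,\|\psi\|_\PP\,w(L).
\end{gather*}
Write $\phi$, and for the first bound also $\psi$, as a difference of two elements of the cone. Add the resulting estimates and take the infimum over all such decompositions.
\end{proof}

\begin{rmk}\label{rmk norms}
Since $\|\vol\|_\PP=1$, the case $\psi=\vol$ shows that $\|\phi\|_\PP\leq M\|\phi\|_\CC<\infty$. Monotonicity gives $\|\phi\|\leq\vol(\B)\|\phi\|_\PP$. Thus $\|\cdot\|_\PP$ and $\|\cdot\|_\CC$ are indeed norms.
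\end{rmk}

\subsection{Agreement with the smooth convolution}
It remains to identify $\star$ with $*$ on smooth valuations, a step which \cite{DX} leaves implicit. It follows at once from \eqref{eq BF} and Knoerr's theorem \cite{Kn} that every smooth valuation is a finite linear combination of mixed volumes with smooth bodies. That theorem rests on Alesker's irreducibility theorem, so we give a direct argument by regularization instead.

\begin{prop}\label{prop agree}
If $\phi\in\V_i'$ and $\psi\in\V_j'$ are smooth, then $\phi\star\psi=\phi*\psi$.
\end{prop}

\begin{proof}
For $f\in C_c^\infty(\GL(E))$ put $R_f\phi=\int f(g)\,g\cdot\phi\,dg$, where $dg$ is a Haar measure. As for any Banach representation of a Lie group, $R_f$ maps $\Val(E)$ continuously into $\Val^\infty(E)$. If $\phi$ is smooth, the integral converges in $\Val^\infty(E)$, and $R_f\phi\to\phi$ in that space as $f$ runs through an approximate identity.

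Fix a body $K$ and put $F_{\phi,\psi}(g,h)=\big((g\cdot\phi)\star(h\cdot\psi)\big)(K)$. Then
\[
F_{\phi_\mu,\phi_\nu}(g,h)=\frac{c_{ij}}{|\det gh|}\iint V(K[i+j-n],gA,hA')\,d\mu(A)\,d\nu(A').
\]
Let $g,h$ vary in a compact set. By monotonicity, $w(gA)=|\det g|\,V(g^{-1}\B[i],A)$ is at most a constant times $w(A)$, and likewise for $hA'$. So \eqref{eq key} bounds the integrand by a constant times $w(A)w(A')$. By dominated convergence and bilinearity, $F_{\phi,\psi}$ is continuous for all $\phi\in\V_i'$ and $\psi\in\V_j'$. We claim that, for all such $\phi$ and $\psi$,
\begin{equation}\label{eq reg}
(R_f\phi*R_f\psi)(K)=\iint f(g)f(h)\,F_{\phi,\psi}(g,h)\,dg\,dh.
\end{equation}

For $\phi=\phi_A$ and $\psi=\phi_{A'}$ with smooth tuples, this follows from \eqref{eq BF} and the continuity of $*$. The left side is a bounded bilinear form on $\Val_i(E)\times\Val_j(E)$. Hence both sides are continuous in $(A,A')$, and \eqref{eq reg} holds for all tuples. Integrating against $\mu\otimes\nu$ gives it for $\phi_\mu$ and $\phi_\nu$, and bilinearity gives the claim.

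Now take $\phi,\psi$ smooth and let $f$ run through an approximate identity. The left side of \eqref{eq reg} tends to $(\phi*\psi)(K)$, and the right side to $(\phi\star\psi)(K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm A}]
By Proposition \ref{prop agree}, the product $\star$ extends the convolution. By Proposition \ref{prop bound}, it extends in turn to the completions in (1) and (2), with norm at most $M$. Commutativity, associativity, the unit and the module axioms pass to the completions by density. Finally, the norm $\sum_i\Phi_i\mapsto M\sum_i\|\Phi_i\|_\CC$ on $\V^\CC$ is complete and submultiplicative.
\end{proof}

From now on we write $*$ for $\star$.

\section{Linear actions and dynamical degrees}\label{sec lin}

\begin{proof}[Proof of Theorem \ref{thm B}]
Put $N(g)=|\det g|^{-1}\|\Lambda^ig\|$. The symbols $\lesssim$ and $\asymp$ hide positive constants that do not depend on $g$ or on the tuples. We show that the two operator norms of $g$ and the number $(g\cdot\phi)*\psi$ are all $\asymp N(g)$. The theorem then follows by replacing $g$ with $g^k$, since Gelfand's formula gives $\|\Lambda^ig^k\|^{1/k}\to|\rho_1\cdots\rho_i|$.

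For an $i$-tuple $A$ we have $\delta(gA)\leq\|\Lambda^ig\|\,\delta(A)$. Equality holds for $A=\B[i]$, as one sees by choosing singular vectors of $g$. Let $\phi_0=\phi_{\B[i]}\in\PP_{n-i}$. Lemma \ref{lem det} yields
\begin{equation}\label{eq N}
\frac{w(gA)}{|\det g|}\lesssim N(g)\,w(A),\qquad
(g\cdot\phi_0)(\B)=\frac{w(g\B[i])}{|\det g|}\asymp N(g).
\end{equation}

Integrating the first relation gives $(g\cdot\phi_\mu)(\B)\lesssim N(g)\phi_\mu(\B)$. So the norm of $g$ on $\V^\CC_{n-i}$ is $\lesssim N(g)$. The same holds on $\V^\PP_{n-i}$, because for $\chi\in\V'_{n-i}$ with $\|\chi\|_\PP\leq 1$, \eqref{eq key} and \eqref{eq N} give
\[
|(g\cdot\chi)(L)|\leq w(g^{-1}L)=\frac{w(L,g\B[i])}{|\det g|}\lesssim N(g)\,w(L).
\]
For the lower bounds, test both norms on $\phi_0$, using Remark \ref{rmk norms} and the second relation in \eqref{eq N}.

Finally, write $\phi=\phi_\mu$. Strict positivity and Remark \ref{rmk norms} give $\phi\asymp w$ on $(n-i)$-tuples and $\psi\asymp w$ on $i$-tuples. By \eqref{eq fub},
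\[
(g\cdot\phi)*\psi\asymp\int\frac{w(gA)}{|\det g|}\,d\mu(A)=\phi(g^{-1}\B)\asymp\phi_0(g^{-1}\B)\asymp N(g).\qedhere
\]
\end{proof}

\end{document}
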